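\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{parskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{Example}[prop]{Example}

\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title{Multiserial algebras are the algebras whose modules are multiserial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Schroll proved that finitely generated modules over a special multiserial algebra are multiserial. We find the exact scope of this result. All left and right modules over an artin algebra, finitely generated or not, are multiserial if and only if the algebra is multiserial, and this happens as soon as its radical is a sum of uniserial modules on each side. We then describe all symmetric multiserial algebras over an algebraically closed field and decide which of them are Brauer configuration algebras, answering a question of Green and Schroll. In characteristic different from two, all basic ones with no block of radical square zero are. Finally, we show that every multiserial artin algebra has finite finitistic dimension.
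\end{abstract}
\maketitle

\section{Introduction}

A class of algebras can be singled out by the shape of its projective modules or by the shape of a presentation by quiver and relations. Conditions of the first kind are intrinsic, while conditions of the second kind are easier to compute with. The biserial algebras of Fuller \cite{F} and the special biserial algebras of Skowro\'nski and Waschb\"usch \cite{SW} form such a pair. The second class is strictly smaller, and the larger one was described over algebraically closed fields by Vila-Freyer and Crawley-Boevey \cite{VFCB}.

Von H\"ohne and Waschb\"usch \cite{VHW} introduced the corresponding pair of classes with no bound on the number of arrows at a vertex. A module is \emph{multiserial} if its radical is a sum of uniserial submodules, any two of which meet in a simple module or in zero. An algebra is \emph{multiserial} if its left and right regular modules are. It is \emph{special multiserial} if, up to Morita equivalence, it has a presentation in which every arrow has nonzero product with at most one arrow on each side. Most of these algebras are wild. Even so, Green and Schroll \cite[Theorem A]{GS1} showed that all finitely generated modules over a special multiserial algebra are multiserial.

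Our first result replaces their hypothesis by a necessary and sufficient one. It also removes the ground field and the finiteness assumption on the modules.

\textbf{Theorem A.} \textit{For an artin algebra $A$ the following are equivalent.
\begin{enumerate}
\item $\rad(A)$ is a sum of uniserial right ideals and a sum of uniserial left ideals.
\item $A$ is multiserial.
\item Every left and every right $A$-module is multiserial.
\item For every left or right $A$-module $M$ there are uniserial submodules $U_t$ with $\rad(M)=\sum_tU_t$ such that $\bigoplus_tU_t\to\rad(M)$ has semisimple kernel.
\end{enumerate}
In this case $\rad(M)/\soc(\rad(M))$ is a direct sum of uniserial modules for every $M$.}

\textbf{Corollary.} \textit{Every module over a biserial artin algebra is multiserial.}

The form of (4) comes from the proof in \cite{GS1}. We claim no priority for the implication (1)$\Rightarrow$(2), which concerns only the algebra and belongs to the circle of ideas of \cite{VHW}. The point of Theorem A is the passage to all modules. The proof uses two different generating sets of the radical, one for each side. For biserial algebras this idea underlies the bisected presentations of \cite{VFCB}.

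Over an algebraically closed field, the symmetric special multiserial algebras are the Brauer configuration algebras \cite[Theorem B]{GS1}. In the introduction to \cite{GS2}, Green and Schroll ask which symmetric multiserial algebras are Morita equivalent to Brauer configuration algebras. Our second result answers this.

\textbf{Theorem B.} \textit{Let $K$ be algebraically closed and let $A$ be a basic indecomposable symmetric $K$-algebra with $\rad^2(A)\ne0$.
\begin{enumerate}
\item If $\chr K\neq2$, then $A$ is multiserial if and only if it is a Brauer configuration algebra.
\item If $\chr K=2$, then $A$ is multiserial if and only if it is a deformation $B_t$ of a Brauer configuration algebra $B$, in which the squares of certain loops $a$ become socle elements $t_as_a$ (Definition \ref{def-def}). Such a $B_t$ is a Brauer configuration algebra if and only if each vertex carrying a loop $a$ with $t_a\ne0$ also carries a loop $c$ with $c^2\neq0=c^3$ in $B$.
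\end{enumerate}}

Theorem B also contains the result \cite[Theorem C]{GS1} on symmetric algebras with radical cube zero. In the biserial case the deformations are known. They occur among Erdmann's algebras of dihedral type \cite{E}, in the description of symmetric stably biserial algebras by Antipov and Zvonareva \cite{AZ}, and in the classification of weakly symmetric biserial algebras by Bocian and Skowro\'nski \cite{BS}.

The finitistic dimension is finite for special biserial algebras by Erdmann, Holm, Iyama and Schr\"oer \cite{EHIS}, and for special multiserial algebras by Schroll \cite{S}. For arbitrary algebras a counterexample has recently been announced \cite{O}. Here too the word ``special'' can be dropped.

\textbf{Theorem C.} \textit{Every multiserial artin algebra, and in particular every biserial one, has finite left and right little finitistic dimension.}

Section \ref{sec-mod} contains the proof of Theorem A. In Section \ref{sec-soc} we show that a multiserial algebra $KQ/I$ becomes monomial and special after factoring out a socle. We use this in Section \ref{sec-sym} to prove a version of Theorem B over any field. Theorem C is proved in Section \ref{sec-fin}.

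\section{Modules over multiserial algebras}\label{sec-mod}

Let $A$ be an artin algebra over a commutative artinian ring $R$, with radical $J$. Let $E$ be the minimal injective cogenerator for $R$ and put $D=\Hom_R(-,E)$. Modules are right modules unless we say otherwise, and they need not be finitely generated. We have $\rad(M)=MJ$, and we write $\soc^kM=\{m\in M\mid mJ^k=0\}$. The zero module counts as uniserial.

Fix a complete set of orthogonal primitive idempotents. An element is \emph{uniform} if it lies in $eAe'$ for some $e,e'$ in this set. If $u\neq0$ is uniform, then $uA$ is local with radical $uJ$. Hence $uA$ is uniserial if and only if $uJ$ is, and similarly on the left.

We consider the following left-right symmetric condition.
\begin{itemize}
\item[(U)] $J$ is a sum of uniserial right ideals and a sum of uniserial left ideals.
\end{itemize}
The main result of this section is the following.

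\begin{thm}\label{thm-mod}
Suppose that $A$ satisfies {\rm(U)}. Let $M$ be an $A$-module and $L=\rad(M)$. Then there are uniserial submodules $U_t$ of $L$ such that $L=\sum_tU_t$, the kernel of $\bigoplus_tU_t\to L$ is semisimple, and $L/\soc L\cong\bigoplus_tU_t/\soc U_t$.
\end{thm}

We prepare the proof by diagonalizing the multiplication $J\times J\to J^2$.

\begin{prop}\label{prop-diag}
Suppose that $A$ satisfies {\rm(U)}. Then there are uniform elements $u_1,\dots,u_p$ and $v_1,\dots,v_q$ of $J$, and an integer $r\le\min(p,q)$, such that
\begin{enumerate}
\item $J=\sum_iAu_i=\sum_jv_jA$;
\item all $u_iA$ and all $Av_j$ are uniserial;
\item $u_iv_j\ne0$ if and only if $i=j\le r$.
\end{enumerate}
Consequently $u_iJ=u_iv_iA$ and $Jv_i=Au_iv_i$ for $i\le r$, while $u_iJ=0$ and $Jv_j=0$ for $i,j>r$.
\end{prop}

\begin{proof}
If $yA$ is uniserial, then so is $eye'A$, being a homomorphic image of a submodule of $yA$. So by (U) the additive group $J$ is generated by uniform elements $u$ with $uA$ uniserial. Finitely many of them generate $J$ as a left ideal. By symmetry we obtain elements $u_i,v_j$ satisfying (1) and (2).

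We now perform Gaussian elimination on the matrix $(u_iv_j)$. Suppose that for some $s\geq0$ the nonzero entries in the first $s$ rows and the first $s$ columns are exactly $u_1v_1,\dots,u_sv_s$. If there is no other nonzero entry, we are done. Otherwise choose $i,j>s$ with $u_iv_j\in J^d\setminus J^{d+1}$ and $d$ as small as possible. The module $u_iJ=\sum_{l>s}u_iv_lA$ is uniserial, and its radical $\sum_{l>s}u_iv_lJ$ lies in $J^{d+1}$. Hence $u_iv_j$ generates it. The same argument applies on the left, so
\[
u_iJ=u_iv_jA\quad\text{and}\quad Jv_j=Au_iv_j .
\]
For $k>s$ with $k\ne i$ and $u_kv_j\neq0$, write $u_kv_j=x_ku_iv_j$ and put $u_k'=u_k-x_ku_i$. The elements $u_k$ and $u_i$ have the same idempotent on the right, so we may choose $x_k$ such that $u_k'$ is uniform. Then $u_k'v_j=0$, and
\[
u_k'J\subseteq u_kJ+x_ku_iJ=u_kJ+x_ku_iv_jA=u_kJ+u_kv_jA=u_kJ .
\]
Thus $u_k'A$ is uniserial. Replacing each such $u_k$ by $u_k'$ preserves (1), (2), row $i$ and the first $s$ rows and columns, and it clears the rest of column $j$. The symmetric operation $v_l\mapsto v_l-v_jy_l$, where $u_iv_l=u_iv_jy_l$, then clears the rest of row $i$. After renumbering we have passed from $s$ to $s+1$, and (3) follows by induction. The last sentence follows from (1) and (3).
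\end{proof}

We say that a module $N$ is \emph{cogenerated by uniserials} if each nonzero element of $N$ has nonzero image under some homomorphism from $N$ to a uniserial module. This property passes to submodules.

\begin{lemma}\label{lem-two}
Suppose that $A$ satisfies {\rm(U)}, and let $L=MJ$ for a module $M$.
\begin{enumerate}
\item For each $k\ge1$, the module $\soc^kL$ is a sum of uniserial submodules.
\item $L/\soc L$ is cogenerated by uniserials.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $u_i,v_j$ as in Proposition \ref{prop-diag}.

(1) Any $w\in L$ can be written $w=\sum_im_iu_i$ with $m_i\in M$. Each $m_iu_iA$ is a quotient of $u_iA$, so it is uniserial. For $i\le r$ we have
\[
m_iu_iJ=m_iu_iv_iA=wv_iA\subseteq wJ,
\]
and for $i>r$ we have $m_iu_iJ=0$. So if $w\in\soc^kL$, then every $m_iu_i$ lies in $\soc^kL$.

(2) Let $w\in L\setminus\soc L$. Then $wv_j\ne0$ for some $j$. Choose an $R$-linear map $\varphi\colon M\to E$ with $\varphi(wv_j)\ne0$, and define
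\[
\theta\colon L\to D(Av_j),\qquad\theta(z)(y)=\varphi(zy).
\]
This map is $A$-linear. It vanishes on $\soc L$ because $Av_j\subseteq J$, and $\theta(w)\ne0$. The module $D(Av_j)$ is uniserial, being dual to a uniserial left module.
\end{proof}

The next two lemmas hold over any artin algebra. The first adapts a standard splitting argument for serial rings; compare \cite{EG}.

\begin{lemma}\label{lem-split}
Let $N$ be cogenerated by uniserials, with $NJ^k=0$. If a submodule $P$ of $N$ is a finite direct sum of uniserial modules of length $k$, then $P$ is a direct summand of $N$.
\end{lemma}

\begin{proof}
Write $P=U_1\oplus\dots\oplus U_s$. Choose a map $\theta$ from $N$ to a uniserial module which is nonzero on $\soc U_1$. Then $\theta$ is injective on $U_1$. The image $\theta(N)$ is uniserial and killed by $J^k$, so it has length at most $k$ and equals $\theta(U_1)$. Hence $N=U_1\oplus N'$ with $N'=\ker\theta$. Now $P=U_1\oplus(P\cap N')$ and $P\cap N'\cong U_2\oplus\dots\oplus U_s$. Apply induction to $P\cap N'\subseteq N'$.
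\end{proof}

\begin{lemma}\label{lem-sum}
Let $N$ be cogenerated by uniserials. Let $\mathcal U$ be a set of uniserial submodules of $N$ such that each $\soc^kN$, $k\geq 1$, is a sum of members of $\mathcal U$. Then $N$ is a direct sum of members of $\mathcal U$.
\end{lemma}

\begin{proof}
Put $N_k=\soc^kN$ and $T_k=N_k/(N_{k-1}+N_{k+1}J)$ for $k\ge1$. The semisimple module $T_k$ is the sum of the images of the members of $\mathcal U$ of length $k$, and each image is simple or zero. For each $k$, choose members of length $k$ whose images are simple and decompose $T_k$ as a direct sum.

Let $N'$ be the sum of all chosen modules. Then $N_k\subseteq N'+N_{k-1}+NJ$ for all $k$. Hence $N=N'+NJ$, and $N=N'$ because $J$ is nilpotent.

It remains to show that the sum is direct. Let $U_1,\dots,U_s$ be distinct chosen modules, listed by non-increasing length, and let $k$ be the length of $U_s$. By induction the sum $P=U_1+\dots+U_{s-1}$ is direct. Then $\soc^kP=\bigoplus_{t<s}\soc^kU_t$ is a direct sum of uniserial modules of length $k$. By Lemma \ref{lem-split}, $N_k=\soc^kP\oplus P'$ for some $P'$.

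Suppose that $U_s\cap P\ne0$. Then the projection of $U_s$ to $P'$ has length less than $k$, so $U_s\subseteq\soc^kP+N_{k-1}$. If $U_t$ has length greater than $k$, then $\soc^kU_t\subseteq N_{k+1}J$. Therefore the image of $U_s$ in $T_k$ lies in the sum of the images of the other chosen modules of length $k$. This contradicts their choice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mod}]
Let $N=L/\soc L$, and let $\mathcal U$ be the set of images in $N$ of uniserial submodules of $L$. Since $\soc^kN=\soc^{k+1}L/\soc L$, Lemma \ref{lem-two} shows that Lemma \ref{lem-sum} applies. So there are uniserial submodules $U_t$ of $L$ such that $N$ is the direct sum of their images. Add simple submodules to this family until its sum contains $\soc L$. The sum is then $L$, and $N$ is still the direct sum of the images $U_t/\soc U_t$. In particular, if $\sum_tx_t=0$ with $x_t\in U_t$, then each $x_t$ lies in $\soc U_t$. Thus the kernel of $\bigoplus_t U_t\to L$ is semisimple.
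\end{proof}

\begin{proof}[Proof of Theorem A]
Theorem \ref{thm-mod}, applied to $A$ and to its opposite, gives (1)$\Rightarrow$(4) and the final assertion. In (4), for $s\ne t$ the uniserial module $U_s\cap U_t$ embeds in the kernel, so it is simple or zero. This gives (4)$\Rightarrow$(3). The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are clear.
\end{proof}

Biserial algebras satisfy (U) by definition, which proves the Corollary. Condition (3) shows that being multiserial is a Morita invariant property. In a special multiserial presentation, $aA$ and $Aa$ are uniserial for each arrow $a$, so we recover \cite[Theorem A]{GS1}.

\subsection*{Two examples}
The first shows that Theorem A covers new algebras over every field $K$; compare \cite{SW}. The second shows that one half of (U) is not enough, even for modules on that side. Paths are written from left to right.

\begin{Example}
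Let $A$ be given by the arrows $c\colon1\to2$, $p\colon2\to3$, $q\colon3\to4$, $a\colon2\to4$, $x\colon4\to5$ and the relations $ca=0$ and $ax=pqx$. The elements $c,p,q,a-pq,x$ generate uniserial right ideals with sum $J$. The elements $c,p,q,a,x$ generate uniserial left ideals with sum $J$. So all $A$-modules are multiserial.

Up to conjugation and scalars, any presentation of $A$ has arrows $c,p,q,x$ and $a'=a+\mu pq$ with $\mu\in K$. Since $cp\ne0$ and $qx\ne0$, a special presentation needs both $ca'=0$ and $a'x=0$. The first forces $\mu=0$ and the second forces $\mu=-1$. So $A$ is not special multiserial.
\end{Example}

\begin{Example}
Let $A$ be the path algebra of the quiver with arrows $1\to2\to5$, $3\to4\to5$ and $5\to6$. Its indecomposable projective right modules are uniserial. The radical of the injective module at $6$ has exactly two maximal uniserial submodules. Both are needed to generate it, and they meet in a module of length two. So this injective module is not multiserial.
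\end{Example}

\section{Multiserial algebras modulo a socle}\label{sec-soc}

In this section and the next, $K$ is a field and $A=KQ/I$ with $I$ admissible. We use the idempotents given by the vertices. A \emph{system of arrows} is a set of uniform elements of $J$ which gives a basis of $J/J^2$. Every such system defines a presentation of $A$. We call it \emph{special} if it satisfies the following condition from \cite{GS1}.
\begin{itemize}
\item[(M)] Each arrow $a$ has $ab\ne0$ for at most one arrow $b$, and $ca\neq0$ for at most one arrow $c$.
\end{itemize}
Complete sets of orthogonal primitive idempotents are conjugate. So $A$ is special multiserial if and only if it has a special system of arrows.

For special multiserial algebras the next result is in \cite{S}.

\begin{prop}\label{prop-mono}
Let $A=KQ/I$ be multiserial, let $\mathfrak b=\{x\in J\mid Jx=0\}$ and put $C=A/\mathfrak b$. Then $C$ has a special system of arrows whose nonzero paths form a basis of $C$. Thus $C$ is a monomial special multiserial algebra.
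\end{prop}

\begin{proof}
Take $u_i,v_j$ as in Proposition \ref{prop-diag}, and fix $j\le r$. Since $u_jJ=\sum_ku_jAu_k$ is uniserial and nonzero, it is generated by an element $g\in u_jAu_k$ for some $k$. Let $v_j=v_je$ and $u_k=u_ke'$ for vertices $e,e'$. Then $g=u_jv_j\alpha$ with $\alpha\in eAe'$, and $\alpha\notin J$ because $g$ generates $u_jJ$. So $e=e'$ and $\alpha$ is a unit of $eAe$. Replacing $v_j$ by $v_j\alpha$ preserves all the properties in Proposition \ref{prop-diag}. We may therefore assume that for each $j\le r$ there is an index $k(j)$ with $u_jv_j\in Au_{k(j)}$.

Let $a_j$ be the image of $v_j$ in $C$, and put $Y=\rad C$. We have $a_j=0$ for $j>r$. A sum $\sum_{j\le r}v_jx_j$ lies in $\mathfrak b$ if and only if $u_jv_jx_j=0$ for all $j$, that is, if and only if each $v_jx_j$ lies in $\mathfrak b$. Hence
\begin{equation}\label{eq-direct}
Y=\bigoplus_{j\le r}a_jC,\qquad a_jC\cong u_jv_jA\ne0 .
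\end{equation}
In particular $a_1,\dots,a_r$ is a system of arrows for $C$. For $l\ne k(j)$ we have $u_jv_jv_l=0$, so $a_ja_l=0$. This is the first half of (M).

It follows that at most one nonzero path of each length begins with $a_j$. If there is one of length $n+1$, it generates $a_jY^n$ and so does not lie in $a_jY^{n+1}$. These paths therefore form a basis of $a_jC$. By \eqref{eq-direct} the nonzero paths form a basis of $C$.

Finally, fix $k$. The nonzero products $a_ja_k$ are linearly independent modulo $Y^3$. They lie in $Ya_k$, and $Ya_k/Y^2a_k$ has dimension at most one because $Ca_k$ is uniserial. So there is at most one such product, which is the second half of (M).
\end{proof}

\section{Symmetric multiserial algebras and Brauer configuration algebras}\label{sec-sym}

Throughout this section, $A=KQ/I$ is indecomposable and symmetric with $J^2\ne0$, and $f$ is a symmetrizing form. The field $K$ is arbitrary. Here is the main result; the terms in it are defined in Section \ref{ssec-def}.

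\begin{thm}\label{thm-sym}
\begin{enumerate}
\item $A$ is multiserial if and only if $A\cong B_t$ for some $t$ and some symmetric algebra $B$ with a special system of arrows.
\item If $\chr K\ne2$ and $A$ is multiserial, then $A$ is special multiserial.
\item Let $\chr K=2$ and $A=B_t$ as in {\rm(1)}. Then $A$ is special multiserial if and only if, for each deformable loop $a$,
\begin{equation}\label{eq-crit}
t_a=\sum_c\lambda_c^2f(c^2)\quad\text{for some }\lambda_c\in K,
\end{equation}
where $c$ runs over the short loops at the vertex of $a$.
\end{enumerate}
\end{thm}

\subsection{Definition of the deformations}\label{ssec-def}

Put $S=\soc A$ and $S_2=\soc^2A$. For the form $(x,y)\mapsto f(xy)$ we have $S=J^\perp$ and $S_2=(J^2)^\perp$, so these ideals are the same on the left and on the right. The socle has a basis of elements $s_e\in eAe$ with $f(s_e)=1$, one for each vertex $e$. In particular, a uniform element $x\in S$ is zero if and only if $f(x)=0$. An indecomposable projective module of Loewy length at most two would form a block. As $A$ is indecomposable and $J^2\neq 0$, there is none. Hence $S\subseteq J^2$ and $S_2\subseteq J$.

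Call a system of arrows of $A$ \emph{good} if its image in $A/S$ is special and the paths not in $S$ give a basis of $A/S$. We refer to these paths as \emph{basis paths}. By Proposition \ref{prop-mono}, a multiserial $A$ has a good system.

Every special system is good. Indeed, suppose $\sum_aax_a\in S$. Given $a$, let $c$ be the arrow with $ca\ne0$, which exists as $a\notin S$. Left multiplication by $c$ gives $cax_a=0$, so $ax_a\in S$. Thus $J/S=\bigoplus_aa(A/S)$, and the paths give a basis as in the proof of Proposition \ref{prop-mono}.

Fix a good system. An arrow is \emph{short} if it lies in $S_2$, and \emph{long} otherwise. For a long arrow $a$ let $\sigma(a)$ be the arrow with $a\sigma(a)\notin S$. It is again long, and $\sigma$ is a permutation of the long arrows. We will use the following immediate observation.
\begin{itemize}
\item[($*$)] Modulo $S$, right multiplication by $\sigma(a)$ kills the nontrivial basis paths which do not end in $a$. It sends those which end in $a$ and are not in $S_2$ to distinct basis paths.
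\end{itemize}
By ($*$), the space $S_2/S$ is spanned by the basis paths lying in $S_2$. So if $T$ is the span of the short arrows, then
\begin{equation}\label{eq-T}
S_2=T\oplus(S_2\cap J^2).
\end{equation}
Changing arrows by elements of $S_2$ does not change paths of length at least two modulo $S$. So any system of arrows obtained from a good one in this way is good, with the same $\sigma$.

\begin{definition}\label{def-def}
A loop $a$ is \emph{deformable} if it is long and $\sigma(a)\ne a$. Write $s_a=s_e$, where $e$ is the vertex of $a$. For $x\in A$, let $x_a$ be the coefficient of $a$ when $x+J^2$ is expanded in vertices and arrows. Given scalars $t=(t_a)$ indexed by the deformable loops, let $A_t$ be the vector space $A$ with the product
\[
x*y=xy+\sum_at_ax_ay_as_a .
\]
\end{definition}

If the system is special, then $a^2=0$ for a deformable loop $a$. In $A_t$ this relation becomes $a*a=t_as_a$, and all other products of two arrows are unchanged.

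\subsection{Properties of symmetric multiserial algebras}

\begin{lemma}\label{lem-def}
For any good system and any $t$, the algebra $A_t$ is associative, symmetric with form $f$, and multiserial. It has the same $J$, $J^2$, $S$ and $S_2$ as $A$, and $A_t/S=A/S$. The given arrows are a good system for $A_t$, and $(A_t)_{-t}=A$.
\end{lemma}

\begin{proof}
Put $\phi(x,y)=x*y-xy$, an element of $S\subseteq J^2$. For $x,y,z\in J$ both $(x*y)*z$ and $x*(y*z)$ equal $xyz$. For a vertex $e$, the map $\phi$ vanishes when one argument is $e$, and
\[
\phi(ex,y)=e\phi(x,y),\qquad\phi(xe,y)=\phi(x,ey),\qquad\phi(x,ye)=\phi(x,y)e.
\]
So $*$ is associative and unital. The radical of $A_t$ is $J$, and $A_t/S=A/S$.

Suppose that $x*J=0$. Then $xJ\subseteq S$, so $x\in S_2$. By \eqref{eq-T}, $x_a=0$ for all long $a$, so $xJ=x*J=0$. Hence the right socle of $A_t$ is $S$, and the minimal right ideals are the spaces $Ks_e$. The form $f$ vanishes on none of these, and $f(x*y)=f(y*x)$. So $A_t$ is symmetric, and its second socle is $S_2$.

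Since $eJ\not\subseteq S$, the right ideal $eJ*J$ is nonzero and so contains $s_e$. Thus $J*J\supseteq S$ and $J*J=J^2$. It follows that the arrows are a good system for $A_t$ and that $(A_t)_{-t}=A$.

The right ideal of $A_t$ generated by an arrow has simple socle, and modulo this socle it is uniserial by (M) in $A/S$. So it is uniserial. The same holds on the left, and $A_t$ is multiserial by Theorem A.
\end{proof}

\begin{lemma}\label{lem-norm}
A good system can be changed into a good system with the following property. The map $\sigma$ extends to a permutation of all arrows, and $ab=0$ whenever $b\ne\sigma(a)$, except possibly when $\chr K=2$ and $a=b$ is a deformable loop. The long arrows are changed only by elements of $S_2\cap J^2$, and if $\chr K=2$ their values $f(a^2)$ are unchanged.
\end{lemma}

\begin{proof}
The radical of the form $f(xy)$ on $S_2$ is $S_2\cap J^2$. By \eqref{eq-T} the form is nondegenerate on $T$, and it pairs $eTe'$ with $e'Te$. For $e\ne e'$ choose dual bases of these two spaces. Decompose each $eTe$ as an orthogonal sum of lines and hyperbolic planes. This gives a uniform basis of $T$ and an involution $\sigma$ on it such that $f(cc')\ne0$ if and only if $c'=\sigma(c)$. Take this basis as the set of short arrows.

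The form induces a perfect pairing between $S_2/S$ and $J/J^2$. So for each long arrow $b\in eAe'$ there is an element $b^*\in e'S_2e$ with $f(b^*a)=\delta_{ab}$ for all arrows $a$. It is orthogonal to $T$ and to $J^2$, hence to $S_2$. Thus $b^*\in J^2$. In particular, the product of any two such elements lies in $S_2J^2=0$.

Order the arrows so that the short ones come first. For arrows $a,b$ put
\[
\gamma_{ab}=\begin{cases}
f(ab)&\text{if $b$ is long and $a<b$,}\\
f(b^2)/2&\text{if $b$ is long, $a=b$ and $\chr K\ne2$,}\\
0&\text{otherwise,}
\end{cases}
\]
and let $a'=a-\sum_{b\text{ long}}\gamma_{ab}b^*$. If $\gamma_{ab}\ne0$, then $f(ab)\neq 0$, so $b^*$ starts and ends at the same vertices as $a$. Hence the $a'$ are uniform and form a good system. We have
\[
f(a'b')=f(ab)-\gamma_{ab}-\gamma_{ba}.
\]
If $a$ and $b$ are both short, this equals $f(ab)$. If one of them is long it is zero, unless $\chr K=2$ and $a=b$, in which case it equals $f(a^2)$. For $b\ne\sigma(a)$ the uniform element $a'b'$ lies in $S$, so it vanishes whenever $f(a'b')$ does. The lemma follows.
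\end{proof}

The last lemma provides the obstruction in characteristic two.

\begin{lemma}\label{lem-obs}
Suppose that $\chr K=2$ and that $A$ has a special system of arrows. Let $e$ be a vertex and let $a\in eJe$ be an element with $aA$ uniserial, $a\notin J^2+S_2$ and $a^2\in S$. Then $a^2=z^2$ for some $z\in eS_2e$.
\end{lemma}

\begin{proof}
Expand $a$ modulo $S$ in the basis paths of the special system. Since $a\notin J^2+S_2$, some long loop $b$ at $e$ occurs. The terms ending in $b$ add up to $yb$, where $y$ is a unit of $eAe$. Put $w=y^{-1}a$. Then $wA\cong aA$ is uniserial, and modulo $S$ the element $w-b$ is a combination of nontrivial paths not ending in $b$. By ($*$),
\[
w\sigma(b)\equiv b\sigma(b)\pmod S .
\]
The basis path $b\sigma(b)$ is not in $J^3+S$, whereas $wJ^2\subseteq J^3$. So $w\sigma(b)$ generates the uniserial module $wJ$, and $wJ\subseteq bA+S$.

Let $p\notin S_2$ be a basis path occurring in $w$, with last arrow $c$. By ($*$), the basis path $p\sigma(c)$ occurs in $w\sigma(c)\in bA+S$. So $p$ begins with $b$. This shows that $w\in bA+S_2$, and therefore
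\[
a=x+z,\qquad x=yb\beta,\qquad\beta\in eAe,\qquad z\in eS_2e .
\]
Here $\beta$ is a unit because $a\notin J^2+S_2$.

The element $xz+zx$ lies in $eSe$ and has $f$-value $2f(xz)=0$, so it is zero. Hence $a^2=x^2+z^2$, and $x^2\in S$. Suppose that $x^2\ne0$. Then $b\gamma b$ is a nonzero element of $eSe$, where $\gamma=\beta y$ is a unit. So $f(b^2\gamma)=f(b\gamma b)\ne0$. Thus $b^2\ne0$, and (M) gives $\sigma(b)=b$. But then $b\gamma b$ is congruent modulo $J^3$ to a nonzero multiple of the basis path $b^2$. This contradicts $b\gamma b\in S$. Hence $x^2=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-sym} and of Theorem B}

\begin{proof}[Proof of Theorem \ref{thm-sym}]
Let $A$ be multiserial. Take a good system and normalize it as in Lemma \ref{lem-norm}. If $\chr K\ne2$, the resulting system is special, which proves (2). In general put $t_a=f(a^2)$ for each deformable loop $a$, so that $a^2=t_as_a$. By Lemma \ref{lem-def}, $B=A_{-t}$ is symmetric and $A=B_t$. In $B$ we have $ab=0$ for all $b\ne\sigma(a)$, so the system is special for $B$. The converse in (1) is part of Lemma \ref{lem-def}.

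For (3), we write products in $A=B_t$ by juxtaposition. If $z=\sum_c\lambda_cc\in eTe$, then $f(z^2)=\sum_c\lambda_c^2f(c^2)$ because $\chr K=2$. So \eqref{eq-crit} says that $t_a=f(z_a^2)$ for some $z_a\in eTe$, where $e$ is the vertex of $a$.

Suppose that this holds, and replace each deformable loop $a$ by $a+z_a$. The new system is good, and $f((a+z_a)^2)=t_a+t_a=0$. Lemma \ref{lem-norm} now produces a special system.

Conversely, suppose that $A$ has a special system, and let $a$ be a deformable loop of the original system at $e$. Then $aA$ is uniserial by the proof of Lemma \ref{lem-def}, $a\notin J^2+S_2$ by \eqref{eq-T}, and $a^2=t_as_e$. Lemma \ref{lem-obs} gives $z\in eS_2e$ with $f(z^2)=t_a$. As $S_2J^2=J^2S_2=0$, the component of $z$ in $eTe$ has the same square as $z$. This proves \eqref{eq-crit}.
\end{proof}

\begin{proof}[Proof of Theorem B]
We use \cite[Theorem 4.1]{GS1}: over an algebraically closed field, an indecomposable algebra $KQ/I$ with nonzero radical square is symmetric special multiserial if and only if it is a Brauer configuration algebra. Theorem B now follows from Theorem \ref{thm-sym}. Indeed, every element of $K$ is a square, so \eqref{eq-crit} holds if and only if $t_a=0$ or there is a short loop $c$ at the vertex of $a$ with $f(c^2)\ne0$. By (M), these loops are exactly those with $c^2\ne0=c^3$ in $B$.
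\end{proof}

We recover \cite[Theorem C]{GS1}, now for algebras $KQ/I$ over any field.

\begin{cor}
If $J^3=0$, then $A$ is special multiserial.
\end{cor}

\begin{proof}
For a uniform element $x\in eJ$, the module $xJ\subseteq Ks_e$ is uniserial, and similarly on the left. So (U) holds. There are no long arrows, hence no deformable loops, and Theorem \ref{thm-sym}(1) applies.
\end{proof}

\begin{Example}
Let $K$ be algebraically closed of characteristic two, let $n\ge2$, and put
\[
B=K\langle x,y,z\rangle/\bigl(x^2,\,y^2,\,xz,\,zx,\,yz,\,zy,\,(xy)^2-(yx)^2,\,z^n-(xy)^2\bigr).
\]
This is a Brauer configuration algebra in which $x$ is deformable. The deformation with $x^2=(xy)^2$ is symmetric and multiserial for every $n$. It is a Brauer configuration algebra only for $n=2$.
\end{Example}

\section{Multiserial algebras have finite finitistic dimension}\label{sec-fin}

Let $A$ be a multiserial artin algebra. All modules in this section are finitely generated. Put
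\[
\mathfrak a=\{x\in J\mid xJ=0\},\qquad C=A/\mathfrak a,\qquad X=J/\mathfrak a=\rad C .
\]
As in \cite{S}, which builds on \cite{EHIS,X}, we view syzygies as modules over such a quotient. The tensor product with $X$ takes the place of the radical embeddings used there. Let $u_i,v_j$ be as in Proposition \ref{prop-diag}.

\begin{lemma}\label{lem-tensor}
For each $A$-module $Z$, the module $N=Z\otimes_AX$ is a direct sum of quotients of the modules $u_iA$.
\end{lemma}

\begin{proof}
The elements $z\otimes\bar u_i$ span $N$, so $N$ is a sum of quotients of the $u_iA$. By Proposition \ref{prop-diag}, the map $\bar x\mapsto(xv_j)_{j\le r}$ is an isomorphism of left modules $X\to\bigoplus_{j\le r}Jv_j$. So a nonzero $\xi\in N$ has nonzero image $\xi_j$ in some $Z\otimes_AJv_j$. Choose $\varphi\in D(Z\otimes_AJv_j)$ with $\varphi(\xi_j)\ne0$, and define the $A$-linear map
\[
\theta\colon N\to D(Av_j),\qquad\theta(z\otimes\bar x)(y)=\varphi(z\otimes xy).
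\]
Then $\theta(\xi)(v_j)\ne0$. Thus $N$ is cogenerated by uniserials.

One of the uniserial modules whose sum is $N$ has length equal to the Loewy length of $N$. By Lemma \ref{lem-split} it is a direct summand. A complement is both a quotient and a submodule of $N$. So it is again a sum of quotients of the $u_iA$ and is cogenerated by uniserials. The result follows by induction on length.
\end{proof}

Let $V$ be the direct sum of $C$, $X$, $A/J$ and the finitely many quotients of the modules $u_iA$.

\begin{lemma}\label{lem-res}
For each $C$-module $Z$ there is an exact sequence $0\to V_1\to V_0\to Z\to0$ with $V_0,V_1\in\add V$.
\end{lemma}

\begin{proof}
Let $\pi\colon P\to Z$ be a projective cover over $C$. Let $\mu\colon Z\otimes_AX=Z\otimes_CX\to Z$ be the multiplication map. For $\xi\in Z\otimes_CX$ and $y\in X$ we have $\xi y=\mu(\xi)\otimes y$, so $\ker\mu$ is semisimple. The map $\lambda=\pi\otimes1\colon PX\cong P\otimes_CX\to Z\otimes_CX$ satisfies $\mu\lambda=\pi|_{PX}$. Since $\pi^{-1}(ZX)=PX$, the kernel of the surjection
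\[
(\pi,\mu)\colon P\oplus(Z\otimes_CX)\to Z
\]
consists of the pairs $(p,\kappa-\lambda(p))$ with $p\in PX$ and $\kappa\in\ker\mu$. It is therefore isomorphic to $PX\oplus\ker\mu\in\add V$. The middle term lies in $\add V$ by Lemma \ref{lem-tensor}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Igusa and Todorov \cite{IT} construct a function $\psi$ from modules to non-negative integers with the following two properties. If $Y\in\add W$, then $\psi(Y)\le\psi(W)$. If $0\to Y_0\to Y_1\to Y_2\to0$ is exact and $\pd Y_2<\infty$, then $\pd Y_2\le\psi(Y_0\oplus Y_1)+1$.

Let $M$ be a left $A$-module of finite projective dimension. Its syzygy $\Omega M$ lies in the radical of a projective module, so $\mathfrak a\,\Omega M=0$. Applying Lemma \ref{lem-res} to $D\Omega M$ and dualizing gives an exact sequence
\[
0\to\Omega M\to DV_0\to DV_1\to0 .
\]
Let $P\to DV_0$ be a projective cover, and let $Y_i$ be the kernel of $P\to DV_i$ for $i=0,1$. Then $0\to Y_0\to Y_1\to\Omega M\to0$ is exact, and $Y_0,Y_1\in\add(A\oplus\Omega DV)$. Hence
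\[
\pd M\le\psi(A\oplus\Omega DV)+2 ,
\]
a bound independent of $M$. The opposite algebra is also multiserial, which gives the result for right modules.
\end{proof}

\end{document}
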